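\documentclass[conference,10pt,final]{IEEEtran}
\usepackage{cite}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{stmaryrd}
\usepackage[utf8]{inputenc}

\newcommand{\K}{\mathbb K}
\newcommand{\Pol}{\mathcal P}
\newcommand{\OI}{\textsf{OI}}
\newcommand{\IO}{\textsf{IO}}
\newcommand{\MSO}{\textsf{MSO}}
\newcommand{\lt}{\mathsf{lt}}
\newcommand{\hgt}{\mathsf{ht}}
\newcommand{\Sol}{\mathsf{Sol}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\num}[1]{\underline{#1}}
\newcommand{\up}{{\uparrow}}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Example}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{question}{Question}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{remark}[definition]{Remark}

\begin{document}

\title{Equivalence of weighted transductions\\ of finite trees}
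\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Equivalence is decidable for deterministic top-down and bottom-up tree transducers, and undecidable for nondeterministic ones. Over words, Harju and Karhum\"aki showed that decidability is recovered when outputs are counted with their multiplicities. Over trees, a transducer may also copy, and the number of derivations of an output is then a nonlinear quantity.

In this paper, we study tree transducers with weights in a computable field. Our main result is that equivalence is decidable for weighted top-down tree transducers, and for weighted bottom-up tree transducers, with no restriction on copying, deletion or ambiguity. This covers probabilistic transducers, multiplicity equivalence, and ordinary equivalence of unambiguous transducers. The proof rests on an effective defect theorem: if $n$ linear combinations of trees satisfy a nontrivial equation, then they are obtained from $n-1$ others by expressions of computably bounded height.

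We also delimit this result. For top-down transducers the problem is not primitive recursive, and it becomes undecidable when states may have one parameter. It is undecidable as well for \MSO{} tree transductions with multiplicities.
\end{abstract}

\begin{IEEEkeywords}
tree transducers, weighted automata, equivalence, inductive invariants, defect theorem
\end{IEEEkeywords}

\section{Introduction}

\subsubsection{Tree transducers and the equivalence problem}

Two transducers are equivalent if they agree on every input. This is decidable for deterministic bottom-up tree transducers~\cite{Zachar} and for deterministic top-down tree transducers~\cite{Esik}. Later work reached finite-valued bottom-up transducers~\cite{Seidl}, deterministic \MSO{} tree transductions~\cite{EM} and deterministic top-down tree-to-string transducers~\cite{SMK}; see~\cite{Maneth} for a survey. In all these results, an input has boundedly many outputs. Without such a bound, equivalence is undecidable already for one-way word transducers~\cite{Griffiths}.

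\subsubsection{On counting the outputs of a transducer}

Over words, there is a way around this obstacle. Instead of asking \emph{whether} an output is produced, one asks \emph{how many times} it is produced, or with which probability. Harju and Karhum\"aki proved that the resulting problem is decidable, even for multitape automata~\cite{HK}. Their proof is linear algebra over a division ring.

The corresponding machines over trees are the weighted tree transducers, also called tree series transducers~\cite{Kuich,EFV}. Their probabilistic versions serve as translation models in natural language processing~\cite{GKM}. This leads to the following question, which to our knowledge has no answer in the literature.

\begin{question}\label{q:main}
Is equivalence decidable for top-down, and for bottom-up, tree transducers with weights in a field?
\end{question}

The difficulty comes from copying. A top-down transducer may translate the same subtree several times, and the weights of these translations are multiplied. Linear algebra no longer applies. The usual substitute is Hilbert's basis theorem~\cite{SMK,BDSW}, which requires that the values computed on a subtree be encoded by a fixed number of scalars. Here these values are linear combinations of unboundedly many trees.

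\subsubsection{Contributions}

We answer Question~\ref{q:main} positively.

\begin{theorem}\label{thm:main}
Let $\K$ be a computable field. Given two weighted top-down tree transducers with regular look-ahead over $\K$, or two weighted bottom-up tree transducers over $\K$, one can decide whether they agree on a given regular tree language.
\end{theorem}

Rather than encode the values, we study the equations they satisfy. The main step is an effective defect theorem (Theorem~\ref{thm:defect}). It allows us to trade one unknown linear combination of trees for finitely many unknown scalars whenever a nontrivial equation holds. Two facts follow: every system of equations is equivalent to a finite subsystem, and every solution is an instance of a parametric solution of bounded height. With these facts we can run the search for inductive invariants of Seidl, Maneth and Kemper~\cite{SMK}.

The proof of the defect theorem eliminates leading terms, as in the proofs that subalgebras of free nonassociative algebras are free~\cite{Kurosh,Lewin}. What we need in addition is a bound that does not depend on the solution. For bottom-up transducers we also use the factorization of one-variable terms into primes and the separation of small from large trees, two ideas from the analysis of Herbrand equalities~\cite{SPS}.

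We then show three limitations. The top-down problem is not primitive recursive (Proposition~\ref{prop:lower}). It is undecidable for macro tree transducers with one parameter (Theorem~\ref{thm:macro}); there we adapt a reduction of Boiret, Pi\'orkowski and Schmude~\cite{BPS}, recently also applied to recursion schemes~\cite{XS}. Finally, the decidability result of~\cite{EM} for \MSO{} transductions does not survive the addition of multiplicities (Theorem~\ref{thm:mso}).

\subsubsection{Outline of the paper}
Section~\ref{sec:prel} defines the models. Section~\ref{sec:eq} proves the defect theorem and its two consequences, and Section~\ref{sec:dec} derives Theorem~\ref{thm:main}. The limitations are in Section~\ref{sec:lim}.

\section{Tree polynomials and weighted transductions}\label{sec:prel}

\paragraph{Weights}
A computable field embeds computably in a computable algebraically closed field~\cite{Rabin}. Extending the field does not affect equivalence, so we assume that $\K$ is algebraically closed. By the Nullstellensatz and Gr\"obner bases, one can then decide whether a polynomial vanishes on all common zeros in $\K^N$ of finitely many others~\cite{CLO}.

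\paragraph{Trees}
Ranked alphabets are finite. We write $T_\Gamma$ for the set of trees over $\Gamma$, and $T_\Gamma(X)$ when leaves may also be variables from $X$. A tree without variables is \emph{ground}. The size of a tree is its number of nodes. Its height is written $\hgt(t)$, and a leaf has height $0$. We fix an output alphabet $\Gamma$, enlarged if necessary so that it has trees of every height.

\paragraph{Tree polynomials}
A \emph{tree polynomial} is a finite linear combination $z=\sum_t (z,t)\,t$ of trees of $T_\Gamma$, with coefficients $(z,t)\in\K$. They form a vector space $\Pol$. Each symbol $f$ of rank $r$ extends to a multilinear map $\Pol^r\to\Pol$. The induced linear map on $\Pol^{\otimes r}$ is injective.

\paragraph{Expressions}
A \emph{monomial} is a tree of $T_\Gamma(\{X_1,\dots,X_n\})$, and an \emph{expression} is a finite linear combination of monomials. Its height is the largest height of its monomials. There are two ways to evaluate a monomial $m$ at $z\in\Pol^n$, named after the two modes of substitution of~\cite{ES}.
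\begin{itemize}
\item In mode \OI, each \emph{occurrence} of $X_i$ chooses a tree from $z_i$. Thus $X_i(z)=z_i$ and
\[f(m_1,\dots,m_r)(z)=f(m_1(z),\dots,m_r(z)).\]
\item In mode \IO, each \emph{variable} chooses a tree. If the distinct variables of $m$ are $X_{i_1},\dots,X_{i_k}$, then
\[m(z)=\sum_{t_1,\dots,t_k}\ \prod_{j=1}^k (z_{i_j},t_j)\cdot m[X_{i_1}{:=}t_1,\dots,X_{i_k}{:=}t_k].\]
\end{itemize}
Evaluation extends linearly to expressions. When every $z_i$ is a single tree with coefficient $1$, both modes are ordinary substitution.

\begin{example}
Let $m=f(X,X)$ and $z=s+t$, for two trees $s,t$. Then $m(z)$ is $f(s,s)+f(s,t)+f(t,s)+f(t,t)$ in mode \OI, and $f(s,s)+f(t,t)$ in mode \IO.
\end{example}

For an expression $p$ and a tuple of expressions $\pi=(\pi_1,\dots,\pi_n)$, we define $p\circ\pi$ by evaluating $p$ at $\pi$, treating the variables of $\pi$ as leaf symbols. Its height is at most the sum of the heights of $p$ and $\pi$.

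\begin{lemma}[Composition]\label{lem:comp}
In mode \OI, $(p\circ\pi)(w)=p(\pi(w))$. The same holds in mode \IO{} provided that, whenever distinct variables $X_i,X_j$ occur in one monomial of $p$, the expressions $\pi_i,\pi_j$ share no variable.
\end{lemma}
\begin{proof}
By linearity, assume that $p$ is a monomial. In mode \OI, use induction on $p$. In mode \IO, both sides are multilinear in those $\pi_i$ whose variable occurs in $p$, so we may assume that these are monomials. Their sets of variables are disjoint. Choosing a tree for each variable of $p\circ\pi$ is therefore the same as making these choices separately for each $\pi_i$.
\end{proof}

\begin{lemma}[Tall trees]\label{lem:tall}
Let $\tau_1,\dots,\tau_n$ be ground trees with $\hgt(\tau_1)>h$ and $\hgt(\tau_{i+1})>\hgt(\tau_i)+h$. Then $m\mapsto m(\tau)$ is injective on monomials of height at most $h$. Hence $p(\tau)\neq0$ for every nonzero expression $p$ of height at most $h$.
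\end{lemma}
\begin{proof}
Take a topmost position where two monomials have different labels. If both labels are in $\Gamma$, we are done. Otherwise one subtree is a variable $X_i$ and the other is some $u\ne X_i$. If both are variables, let $X_i$ have the larger index. If $u$ contains some $X_j$ with $j\geq i$, then $u$ is not a variable and $u(\tau)$ is higher than $\tau_i$. If not, $u(\tau)$ is lower than $\tau_i$.
\end{proof}

\paragraph{Top-down transducers}
Let $\Sigma$ be a ranked input alphabet. A \emph{weighted top-down transducer} has finitely many states, an initial state $q_0$, and finitely many rules
\[q(\sigma(x_1,\dots,x_r))\xrightarrow{\,c\,}u,\]
where $c\in\K$ and $u$ is a monomial in the variables $q'(x_j)$, for $q'$ a state and $j\le r$. The tree polynomial $\sem q(\sigma(t_1,\dots,t_r))$ is the sum of the terms $c\,u$ over the rules for $q$ and $\sigma$, evaluated in mode \OI{} at $q'(x_j)\mapsto\sem{q'}(t_j)$. The transducer computes $\sem{q_0}:T_\Sigma\to\Pol$. With \emph{regular look-ahead}, each rule also carries regular languages $L_1,\dots,L_r$, and is included in the sum only if $t_j\in L_j$ for all $j$.

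\paragraph{Bottom-up transducers}
A \emph{weighted bottom-up transducer} has finitely many states, some of them final, and finitely many rules
\[\sigma(q_1(x_1),\dots,q_r(x_r))\xrightarrow{\,c\,}q(u),\]
where $u\in T_\Gamma(\{x_1,\dots,x_r\})$. The contribution of such a rule to $\sem q(\sigma(t_1,\dots,t_r))$ is
\[c\sum_{s_1,\dots,s_r}\ \prod_{j=1}^r\bigl(\sem{q_j}(t_j),s_j\bigr)\cdot u[x_1{:=}s_1,\dots,x_r{:=}s_r].\]
The transducer computes the sum of $\sem q$ over the final states.

In both models, the coefficient of an output tree is the total weight of its derivations. Two transducers \emph{agree} on an input if they return the same tree polynomial.

\section{Equations over tree polynomials}\label{sec:eq}

We fix one of the two modes, and treat them together through the following notion.

\begin{definition}[Admissible expressions]
In mode \OI, every monomial is \emph{admissible}. In mode \IO, a monomial is admissible if it contains at most one variable, possibly many times. An expression is admissible if all its monomials are.
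\end{definition}

Admissible expressions are closed under composition, and Lemma~\ref{lem:comp} always applies to them.

\begin{example}
In mode \OI, $f(X,Y)=f(Y,X)$ holds if and only if $X$ and $Y$ are linearly dependent. Its solutions are the pairs $(\alpha W,\beta W)$ with $\alpha,\beta\in\K$, so scalar unknowns appear. For a unary symbol $a$, consider now $X-a(X)=Y+a(Y)$. If $2\neq0$ in $\K$, its solutions are the pairs $(W+a(W),\,W-a(W))$, as one sees by setting $W=(X+Y)/2$. Again one unknown suffices, although it is neither $X$ nor $Y$.
\end{example}

\subsubsection{An effective defect theorem}

The example illustrates a general phenomenon.

\begin{theorem}[Effective defect]\label{thm:defect}
Given $n,h\geq1$, one can compute $H$ with the following property. Let $z\in\Pol^n$ satisfy $p(z)=0$ for some nonzero admissible expression $p$ of height at most $h$. Then $z=\pi(w)$ for some $w\in\Pol^{n-1}$ and some tuple $\pi$ of admissible expressions of height at most $H$.
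\end{theorem}

We prepare the proof by fixing $h$ and introducing some vocabulary.

\paragraph*{Small trees and leading trees}
Let $g$ be the largest size of a tree of height at most $3h$. A ground tree is \emph{small} if its size is at most $g$. Let $S\subseteq\Pol$ be the span of the small trees.

Order $T_\Gamma$ by size, and break ties lexicographically on the sequence of labels in preorder. In this order $\prec$, a tree is larger than its proper subtrees, and replacing a subtree by a larger one gives a larger tree. The \emph{leading tree} $\lt(z)$ of $z\ne0$ is the largest tree with a nonzero coefficient in $z$. Note that $z\in S$ if and only if $\lt(z)$ is small.

\paragraph*{Constructors}
A \emph{context} is a tree of $T_\Gamma(\{\Box\})$ with at least one occurrence of $\Box$. We write $C[t]$ for the result of replacing every occurrence by $t$. A context $P\neq\Box$ is \emph{prime} if it is not of the form $A[B]$ for contexts $A,B\ne\Box$.

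In mode \OI, the \emph{constructors} are the symbols of $\Gamma$ of positive rank. In mode \IO, they are the prime contexts of height at most $h$, seen as unary operations. A constructor $P$ of arity $r$ is an injective map $T_\Gamma^r\to T_\Gamma$. We extend it multilinearly to $\Pol^r$, and so linearly to $\Pol^{\otimes r}$. For nonzero arguments,
\begin{equation}\label{eq:lt}
\lt(P(z_1,\dots,z_r))=P(\lt(z_1),\dots,\lt(z_r)).
\end{equation}

\begin{lemma}\label{lem:cons}
The following hold.
\begin{enumerate}
\item Let $m$ be an admissible monomial of height at most $h$ that is neither ground nor a variable. Then $m=P(m_1,\dots,m_r)$ for a constructor $P$ and admissible monomials $m_j$ of smaller height. Moreover, $m(z)=P(m_1(z),\dots,m_r(z))$ for all $z$.
\item A tree in the image of two distinct constructors is small.
\end{enumerate}
\end{lemma}
\begin{proof}
Both items are immediate in mode \OI, so consider mode \IO. For the first, write $m=P[m_1]$ with a context $P\ne\Box$ of minimal size. Then $P$ is prime, and the formula for $m(z)$ follows from the definition of evaluation.

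For the second, let $P[s]=Q[t]$ with $P\neq Q$. At a topmost position where $P$ and $Q$ differ, one of them, say $P$, has $\Box$, and the other has a subtree $U\ne\Box$. If $U$ is ground, then $s=U$ and $\hgt(P[s])\le2h$. Otherwise $s=U[t]$, so the contexts $P[U]$ and $Q$ agree on $t$. They are distinct because $Q$ is prime, and have height at most $2h$. Lemma~\ref{lem:tall} gives $\hgt(t)\leq2h$, hence $\hgt(Q[t])\le3h$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:defect}]
Let $M$ be the finite set of admissible monomials of height at most $h$ in $X_1,\dots,X_n$. Its ground members are small. Define
\begin{align*}
V&=S+\mathrm{span}\{m(z)\mid m\in M\},\\
V_0&=S+\mathrm{span}\{m(z)\mid m\in M\text{ is not a variable}\}.
\end{align*}
Then $\dim V\leq d$, where $d=\dim S+|M|$ depends only on $\Gamma$, $n$ and $h$. The quotient $V/V_0$ is spanned by $z_1,\dots,z_n$.

By Gaussian elimination, extend the basis of small trees of $S$ to a basis of $V_0$, and then to a basis $B$ of $V$, keeping the leading trees pairwise distinct. Call \emph{term} a formal application $P(b_1,\dots,b_r)$ of a constructor to elements of $B$. By~\eqref{eq:lt} and Lemma~\ref{lem:cons}, distinct terms whose values lie outside $S$ have distinct leading trees. This gives the following property.

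\smallskip
\noindent$(\star)$ \emph{Let $v$ be a combination of distinct terms with nonzero coefficients, at least one of which lies outside $S$. Then $v\notin S$, and $\lt(v)$ is the largest leading tree of these terms.}
\smallskip

\emph{Step 1: $\dim V/V_0<n$.} Suppose instead that $z_1,\dots,z_n$ are linearly independent modulo $V_0$. Let $F_k$ be the family consisting of the small trees and of the values $m(z)$, indexed by the non-ground $m\in M$ of height at most $k$. We show by induction on $k\le h$ that $F_k$ is linearly independent. For $k=0$, this follows from $S\subseteq V_0$.

Let $k>0$ and suppose $\sum_m c_m\,m(z)\in S$, the sum ranging over the non-ground $m\in M$ of height at most $k$. Reducing modulo $V_0$ shows that the variables have coefficient zero. Fix a decomposition as in Lemma~\ref{lem:cons} for every other $m$, and group the monomials by constructor. We obtain $\sum_PP(\theta_P)\in S$, where
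\[\theta_P=\sum_{m=P(m_1,\dots,m_r)}c_m\;m_1(z)\otimes\dots\otimes m_r(z).\]
Expand each $\theta_P$ in the basis $B$. By $(\star)$, every term that appears lies in $S$. By~\eqref{eq:lt}, its arguments then lie in $S$ too. Hence $\theta_P\in S^{\otimes r}$.

On the other hand, the tensors $m_1(z)\otimes\dots\otimes m_r(z)$ are distinct products of members of the independent family $F_{k-1}$. Each has a factor indexed by a non-ground monomial. They are therefore independent modulo $S^{\otimes r}$, and all $c_m$ vanish.

Thus $F_h$ is independent, which contradicts $p(z)=0$.

\smallskip
\emph{Step 2: building $\pi$.} By Step~1, at most $n-1$ elements of $B$ lie outside $V_0$. Let $w\in\Pol^{n-1}$ list them, padded with zeros. We go through $B$ by increasing leading tree, and define for each $b$ an admissible expression $\beta_b$ with $\beta_b(w)=b$.

If $b$ is a small tree, take $\beta_b=b$. If $b\notin V_0$, take the corresponding variable. Otherwise $b\in V_0\setminus S$. By Lemma~\ref{lem:cons} we can write
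\[b=s+\sum c\cdot P(b_1,\dots,b_r)\]
with $s\in S$, distinct terms and nonzero coefficients. Some term lies outside $S$, so by $(\star)$ the leading tree of every term is at most $\lt(b)$. Each argument $b_j$ thus satisfies $\lt(b_j)\prec\lt(b)$, and has already been treated. We set
\[\beta_b=s+\sum c\cdot P(\beta_{b_1},\dots,\beta_{b_r}).\]
This expression is admissible, since constructors are unary in mode \IO. By Lemma~\ref{lem:comp}, its value at $w$ is $b$.

There are at most $d$ steps, and each adds at most $h$ to the height. So all $\beta_b$ have height at most $H=g+dh$. Every $z_i$ is a linear combination of elements of $B$, and we let $\pi_i$ be the same combination of the $\beta_b$.
\end{proof}

\subsubsection{Parametric solutions of bounded height}

Iterating the theorem describes all solutions of a system.

\begin{proposition}\label{prop:param}
Given $n$ and $h$, one can compute $H'$ with the following property. Let $E$ be a set of admissible expressions of height at most $h$, all vanishing at $z\in\Pol^n$. There is a tuple $\pi$ of admissible expressions of height at most $H'$, in at most $n$ variables, such that $z$ is a value of $\pi$ and $E$ vanishes at every value of $\pi$.
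\end{proposition}
\begin{proof}
We use induction on $n$. If every expression of $E$ is zero, take $\pi=(X_1,\dots,X_n)$. This is always the case when $n=0$. Otherwise Theorem~\ref{thm:defect} gives $z=\rho(w)$, with $\rho$ of height at most $H$ in $n-1$ variables. The expressions $p\circ\rho$, for $p\in E$, have height at most $h+H$ and vanish at $w$. The induction hypothesis gives a tuple $\rho'$ for them, and we take $\pi=\rho\circ\rho'$.
\end{proof}

\subsubsection{Compactness}

We now allow scalar unknowns $\xi=(\xi_1,\dots,\xi_k)$. An \emph{equation} is an admissible expression with coefficients in $\K[\xi]$. It is evaluated at a point of $\K^k\times\Pol^n$ by first evaluating its coefficients. We write $\Sol(E)$ for the set of points at which all equations of $E$ vanish.

\begin{proposition}\label{prop:compact}
Every set $E$ of equations in finitely many unknowns has a finite subset $E'$ with $\Sol(E')=\Sol(E)$.
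\end{proposition}
\begin{proof}
We use induction on $n$, for all $k$ at once. By Hilbert's basis theorem, there is a finite $E_0\subseteq E$ whose coefficients generate the same ideal of $\K[\xi]$ as the coefficients of $E$. For $n=0$, an equation vanishes exactly when its coefficients do, and $E_0$ suffices.

Let $n>0$. Apply Theorem~\ref{thm:defect} to a bound $h\ge1$ on the heights in $E_0$, obtaining $H$. Let $\pi_\eta$ be the $n$-tuple in which each component is the sum of all admissible monomials of height at most $H$ in $n-1$ variables, each with its own new scalar unknown as coefficient. Here $\eta$ lists these finitely many unknowns. By induction, there is a finite $E_1\subseteq E$ such that $E_1\circ\pi_\eta$ and $E\circ\pi_\eta$ have the same solutions $(\xi,\eta,w)$.

Take $(\xi,z)\in\Sol(E_0\cup E_1)$. If all coefficients of $E_0$ vanish at $\xi$, so do all those of $E$, and $(\xi,z)\in\Sol(E)$. Otherwise $z$ satisfies a nonzero admissible expression of height at most $h$. Hence $z=\pi_\eta(w)$ for some values of $\eta$ and $w$. Then $(\xi,\eta,w)$ solves $E_1\circ\pi_\eta$, so it solves $E\circ\pi_\eta$. Again $(\xi,z)\in\Sol(E)$.
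\end{proof}

\section{Deciding equivalence}\label{sec:dec}

\subsubsection{Register systems}

Both kinds of transducers can be evaluated from the leaves to the root, using finitely many scalars and tree polynomials.

\begin{definition}[Register systems]
A \emph{register system} has a mode and a set of \emph{configurations} $\K^k\times\Pol^n$. For each $\sigma\in\Sigma$ of rank $r$, it has
\begin{itemize}
\item a $k$-tuple $g_\sigma$ of polynomials in the scalars of $r$ configurations;
\item an $n$-tuple $u_\sigma$ of expressions in the variables $X_{j,i}$, for $j\le r$ and $i\le n$, whose coefficients are polynomials in these same scalars.
\end{itemize}
In mode \IO, we require that a monomial of $u_\sigma$ contain, for each $j$, at most one of the variables $X_{j,1},\dots,X_{j,n}$. The system also has an \emph{output equation} $o$.
\end{definition}

Evaluating $(g_\sigma,u_\sigma)$ defines a map $\hat\sigma$ from $r$-tuples of configurations to configurations. Each input tree thus yields a configuration, and we call these \emph{reachable}. The system is \emph{zero} if $o$ vanishes at all reachable configurations.

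\begin{lemma}\label{lem:red}
Both problems of Theorem~\ref{thm:main} reduce to deciding whether a register system is zero.
\end{lemma}
\begin{proof}
A deterministic bottom-up automaton is simulated by one scalar per state, equal to $1$ for the current state and to $0$ for the others. The updates are polynomial. So the indicator function of any regular language is available as a polynomial in the scalars.

For a top-down transducer, use mode \OI{} and store $\sem q(t)$ for each state $q$. The update is the sum of the weighted right-hand sides, each multiplied by the indicators of its look-ahead.

For a bottom-up transducer, use mode \IO. Store $\sem q(t)$ and the sum $\xi_q$ of its coefficients. A rule $\sigma(q_1(x_1),\dots,q_r(x_r))\xrightarrow{c}q(u)$ contributes $c\prod_j\xi_{j,q_j}$ to the scalar for $q$. To the tree polynomial for $q$, it contributes
\[c\prod_{j\,:\,x_j\text{ not in }u}\xi_{j,q_j}\cdot u[x_1{:=}X_{1,q_1},\dots,x_r{:=}X_{r,q_r}].\]

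Run the two transducers side by side. Let $o$ be the difference of their outputs, multiplied by the indicator of the given language.
\end{proof}

\subsubsection{Inductive invariants}

Following~\cite{SMK}, we look for a finite certificate. An \emph{invariant} is a finite set $E$ of equations such that
\begin{enumerate}
\item $\hat\sigma(\Sol(E)^r)\subseteq\Sol(E)$ for every $\sigma$ of rank $r\geq0$;
\item $o$ vanishes on $\Sol(E)$.
\end{enumerate}

\begin{lemma}\label{lem:exists}
A register system is zero if and only if it has an invariant.
\end{lemma}
\begin{proof}
If $E$ is an invariant, then $\Sol(E)$ contains every reachable configuration, by induction on the input. So the system is zero.

Conversely, assume that it is zero. Let $R$ be the set of reachable configurations, $E^*$ the set of all equations vanishing on $R$, and $Z=\Sol(E^*)$. By Proposition~\ref{prop:compact}, $Z=\Sol(E)$ for a finite $E$. The second condition holds because $o\in E^*$.

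For the first, we prove $\hat\sigma(Z^j\times R^{r-j})\subseteq Z$ by induction on $j$. The case $j=0$ is clear. For $j>0$, fix $v_1,\dots,v_{j-1}\in Z$, $v_{j+1},\dots,v_r\in R$ and $p\in E^*$. Consider the map
\[v\mapsto p\bigl(\hat\sigma(v_1,\dots,v_{j-1},v,v_{j+1},\dots,v_r)\bigr).\]
Tree polynomials are ground expressions, so we may substitute the fixed configurations into $g_\sigma$ and $u_\sigma$. The resulting expressions are admissible; in mode \IO{} this is the requirement on $u_\sigma$. By Lemma~\ref{lem:comp}, the map above is given by an equation. It vanishes on $R$ by the induction hypothesis. So it belongs to $E^*$, and vanishes on $Z$.
\end{proof}

\begin{lemma}\label{lem:check}
One can decide whether a finite set $E$ of equations is an invariant.
\end{lemma}
\begin{proof}
We show that a violation, if there is one, occurs among configurations of computably bounded height.

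Suppose that $p(\hat\sigma(v_1,\dots,v_r))\ne0$ for some $p\in E$ and $v_j=(\xi^j,z^j)\in\Sol(E)$. Keep the scalars $\xi^j$ fixed. This fixes the coefficients of $u_\sigma$, and, through $g_\sigma$, those of $p$. Apply Proposition~\ref{prop:param} to $E$ evaluated at $\xi^j$. It gives $z^j=\pi^j(w^j)$, where $\pi^j$ has bounded height and $(\xi^j,\pi^j(w))\in\Sol(E)$ for every $w$. Give the tuples $\pi^j$ disjoint sets of variables, and put
\[p'=(p\circ u_\sigma)\circ(\pi^1,\dots,\pi^r).\]
Lemma~\ref{lem:comp} applies to both compositions. Indeed, in mode \IO, $p$ is admissible, and a monomial of $p\circ u_\sigma$ contains at most one variable for each $j$.

The expression $p'$ has at most $rn$ variables, and its height has a bound computable from $E$ and the system. It is nonzero, since it does not vanish at $(w^1,\dots,w^r)$. By Lemma~\ref{lem:tall}, $p'(\tau)\neq0$ for a tuple $\tau$ of trees of computably bounded height. The configurations $(\xi^j,\pi^j(\tau))$ form a violation of bounded height. A violation of the second condition is treated in the same way, with $r=1$ and $o$ in place of $p\circ u_\sigma$.

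Configurations of bounded height form a finite-dimensional space over $\K$. On it, both conditions say that certain polynomials vanish on the common zeros of certain others, which is decidable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Build the system of Lemma~\ref{lem:red}. Enumerate input trees, looking for one at which $o$ does not vanish. In parallel, enumerate finite sets of equations and test them with Lemma~\ref{lem:check}. By Lemma~\ref{lem:exists}, exactly one of the two searches succeeds.
\end{proof}

A nondeterministic transducer is \emph{unambiguous} if every pair of an input and an output has at most one derivation. An input may still have exponentially many outputs, or more.

\begin{corollary}
For top-down transducers, and for bottom-up transducers, one can decide:
\begin{itemize}
\item whether two nondeterministic transducers have the same number of derivations for every input and output;
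\item whether two unambiguous transducers define the same relation;
\item whether two transducers with rational probabilities have the same output distribution on every input.
\end{itemize}
\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm:main} over $\mathbb Q$, with all weights equal to $1$ in the first two cases.
\end{proof}

\section{Limitations}\label{sec:lim}

\subsubsection{Complexity}

A \emph{polynomial automaton} stores a vector of $\mathbb Q^n$, applies a polynomial map for each input letter, and outputs a polynomial function of the final vector. Deciding whether this output is always zero is not primitive recursive~\cite{BDSW}.

\begin{proposition}\label{prop:lower}
Equivalence of weighted top-down transducers over $\mathbb Q$ is not primitive recursive, even on monadic input trees.
\end{proposition}
\begin{proof}
Add to a polynomial automaton a coordinate that stays equal to $1$. Use it to make all polynomials homogeneous of one degree $D\ge1$. Take one state $q_i$ per coordinate, an output symbol $f$ of rank $D$, and a leaf $e$. On the input leaf, $q_i$ outputs $e$, weighted by the initial value of coordinate $i$. A monomial $c\,\xi_{i_1}\cdots\xi_{i_D}$ in the update of coordinate $i$ for the letter $\sigma$ becomes the rule
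\[q_i(\sigma(x))\xrightarrow{\,c\,}f(q_{i_1}(x),\dots,q_{i_D}(x)).\]
After $\ell$ letters, $\sem{q_i}$ is the complete $D$-ary tree of height $\ell$, multiplied by coordinate $i$. Treat the output polynomial likewise, with a new initial state and a new root letter that only this state can read. The automaton is zero if and only if the transducer is equivalent to the one without rules.
\end{proof}

\subsubsection{One parameter}

In a weighted \emph{macro} tree transducer, states may have parameters and calls may be nested. We only need states with at most one parameter $y$, which occurs exactly once in each of their right-hand sides. The value of such a state is an \emph{operator}: a linear combination of contexts with exactly one $\Box$. Substitution is extended bilinearly, and each call makes its own choices.

Let $\Gamma=\{f,a,e\}$, with ranks $2,1,0$, and write $\num j=a^j(e)$. Define operators by $Z_0=\Box$ and
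\begin{equation}\label{eq:Z}
Z_{n+1}=f(Z_n,Z_n[\num n])-f(Z_n[\num n],Z_n).
\end{equation}
They play the role of the polynomials $\prod_j(X-j)$ of~\cite{BPS}, but use their argument only once.

\begin{lemma}\label{lem:Z}
$Z_n[\num j]=0$ if and only if $j<n$.
\end{lemma}
\begin{proof}
We show by induction that the $Z_n[\num j]$ vanish for $j<n$ and are linearly independent for $j\geq n$. This is clear for $n=0$. Let $v=Z_n[\num n]\ne0$. The linear map $w\mapsto f(w,v)-f(v,w)$ has kernel $\K v$, and sends $Z_n[\num j]$ to $Z_{n+1}[\num j]$. The claim for $n+1$ follows.
\end{proof}

A \emph{two-counter machine} has transitions that increment a counter, decrement a positive counter, or test a counter for zero. It starts in a state $s_0$ with both counters zero. Whether it reaches a given state $s_f$ is undecidable~\cite{Minsky}.

\begin{theorem}\label{thm:macro}
Equivalence is undecidable for weighted macro tree transducers with at most one parameter per state, weights $\pm1$ and monadic inputs.
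\end{theorem}
\begin{proof}
The unary input letters are the transitions of a two-counter machine, executed from the leaf upwards. The states are $z$, which has a parameter, and $x,u_1,u_2$ and $w_s$ for each machine state $s$. On the leaf, $z(y)=y$, the states $x,u_1,u_2,w_{s_0}$ output $e$, and the other $w_s$ are zero.

Consider a transition from $s$ to $s'$ that changes counter $i$ by $\delta_i\in\{-1,0,1\}$. With primes denoting calls on the child, its rules are
\begin{gather*}
z(y)=f(z'(y),z'(x'))-f(z'(x'),z'(y)),\\
x=a(x'),\qquad u_i=a^{1-\delta_i}(u_i'),\\
w_{s'}=\begin{cases}
w'_s&\text{for an increment,}\\
f(w'_s,z'(u'_i))&\text{for a zero test of }i,\\
f(w'_s,u'_i)-f(w'_s,x')&\text{for a decrement of }i.
\end{cases}
\end{gather*}
The other states $w_{s''}$ have no rule for this letter.

After $n$ letters with total effects $c_1,c_2$, we have $z=Z_n$, $x=\num n$ and $u_i=\num{n-c_i}$. Suppose these letters form a run, so that $0\le c_i\le n$. By Lemma~\ref{lem:Z}, $z(u_i)\ne0$ exactly when $c_i=0$. Also $u_i-x\neq0$ exactly when $c_i>0$. Moreover, once all $w_s$ are zero they remain so. By induction, $w_s\ne0$ if and only if the input is a run ending in $s$. With initial state $w_{s_f}$, the transducer is zero if and only if $s_f$ is unreachable.
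\end{proof}

\begin{remark}
Signs can be removed in both reductions. Split every state $q$ into $q^+$ and $q^-$, which collect the derivations of positive and of negative weight, and take absolute values. By multilinearity, $\sem q=\sem{q^+}-\sem{q^-}$. So $\sem q$ is zero if and only if two transducers with nonnegative weights are equivalent.
\end{remark}

\subsubsection{\MSO{} transductions with multiplicities}

The last reduction copies a subtree's translation at every step. We now show that copying can be avoided if the input is a tree. A nondeterministic \MSO{} transduction has set parameters, and the \emph{multiplicity} of an output is the number of valuations of the parameters that produce it.

\begin{theorem}\label{thm:mso}
There are two fixed nondeterministic \MSO{} tree transductions for which it is undecidable whether they produce the same outputs, with the same multiplicities, on all trees of a given regular language.
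\end{theorem}

The input alphabet has symbols $\mathsf o,\mathsf s,\mathsf c,\mathsf d$ of ranks $0,1,2,2$. The \emph{value} of an input tree is a rational linear combination of pairs $(C,u)$, where $C$ is a context with one $\Box$ and $u$ is a tree. It is defined multilinearly by
\begin{align*}
\mathsf o&=(\Box,e),\\
\mathsf s(C,u)&=(C,a(u)),\\
\mathsf c((C,u),(D,v))&=(f(C,D[u]),v),\\
\mathsf d((C,u),(D,v))&=(f(C,D[u]),v)-(f(C[v],D),u).
\end{align*}
The tree polynomial $\Phi(t)$ is obtained from the value of $t$ by replacing each pair $(C,u)$ with $C[u]$.

Fix the set of $\mathsf d$-nodes at which the second summand is chosen. The resulting output is computed by a noncircular attribute grammar with two synthesized attributes, for the filled context and the tree, and one inherited attribute, for the content of $\Box$. Each attribute is used once. Such single-use attribute grammars define \MSO{} transductions~\cite{BE}. Take the chosen set as a parameter, and require its size to be even, or odd; both are \MSO{} properties on ranked trees. This gives two transductions whose multiplicities differ by $\Phi$. It remains to show that one cannot decide whether $\Phi$ vanishes on a regular language.

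\paragraph*{Types}
An input tree has \emph{type} $(k,n)$ if its value is $(\lambda,\num n)$ for an operator $\lambda$ with $\lambda[\num j]=0$ for all $j<k$. The type is \emph{sharp} if also $\lambda[\num j]\ne0$ for all $j\geq k$. A tree of value zero has every type. If $t$ has type $(k,n)$ with $n<k$, then $\Phi(t)=0$. If it has sharp type $(n,n)$, then $\Phi(t)\ne0$.

\begin{lemma}\label{lem:types}
Let $t$ have type $(k,n)$ and $t'$ have type $(l,m)$.
\begin{enumerate}
\item $\mathsf s(t)$ has type $(k,n+1)$, which is sharp if that of $t$ is.
\item $\mathsf c(t,t')$ has type $(k,m)$, and value zero if $n<l$. Its type is sharp if both given types are sharp and $n\ge l$.
\item If $k=n$ and $l=m$, then $\mathsf d(t,t')$ has type $(i+1,i)$, where $i=\min(n,m)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let the values be $(\lambda,\num n)$ and $(\mu,\num m)$. The first item is immediate. The second holds because the value of $\mathsf c(t,t')$ is $(f(\lambda,\mu[\num n]),\num m)$. The value of $\mathsf d(t,t')$ is
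\[(f(\lambda,\mu[\num n]),\num m)-(f(\lambda[\num m],\mu),\num n).\]
If $n>m$, the second summand is zero, and the first has type $(n,m)$, hence type $(m+1,m)$. The case $n<m$ is symmetric. If $n=m$, the operator sends $\num j$ to $f(\lambda[\num j],\mu[\num n])-f(\lambda[\num n],\mu[\num j])$, which is zero for $j\le n$.
\end{proof}

Call \emph{affine} a map $\alpha(i)=\alpha_1i+\alpha_0$ with integers $\alpha_1\geq1$ and $\alpha_0\ge0$.

\begin{lemma}\label{lem:affine}
For affine maps $\alpha,\beta$, one can build a regular language $A_{\alpha,\beta}$ in which every tree has type $(\alpha(i),\beta(i))$ for some $i\ge0$, and in which each of these types occurs as a sharp type.
\end{lemma}
\begin{proof}
Consider the productions $I\to\mathsf o\mid\mathsf s(P)$ and $P\to\mathsf d(I,I)$. By Lemma~\ref{lem:types}, trees from $I$ have a type $(n,n)$, and trees from $P$ have a type $(n+1,n)$. Taking equal subtrees below every $\mathsf d$ gives trees from $P$ with values $(Z_{n+1},\num n)$, by~\eqref{eq:Z}. So each type $(n+1,n)$ occurs sharply, by Lemma~\ref{lem:Z}.

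Write $\up t$ for $\mathsf c(P,t)$. If $t$ has type $(l,m)$, every tree derived from $\up t$ has type $(l+1,m)$. Indeed, its value is zero unless the tree from $P$ has a type $(n+1,n)$ with $n\geq l$. Choosing the sharp tree with $n=l$ preserves sharpness. Since $\mathsf o$ has sharp type $(0,0)$, it suffices to take
\[A_{\alpha,\beta}\to\mathsf s^{\beta_0}\up^{\alpha_0}\mathsf o\ \mid\ \mathsf s^{\beta_1}\up^{\alpha_1}A_{\alpha,\beta}.\qedhere\]
\end{proof}

We simulate a machine with an upper and a lower estimate of its register. As in reductions through lossy counter machines~\cite{Schnoebelen}, errors cannot be undone, so a single comparison at the end detects them.

\begin{proof}[Proof of Theorem~\ref{thm:mso}]
Encode the counters of a two-counter machine by $2^{c_1}3^{c_2}$, as in~\cite{Minsky}. Its transitions become finitely many rules $(s,\alpha(i))\to(s',\beta(i))$, valid for all $i\ge0$, with $\alpha,\beta$ affine. For the counter with prime $b$, an increment is $i\mapsto bi$, a decrement is $bi\mapsto i$, and a zero test consists of the rules $bi+r\mapsto bi+r$ for $0<r<b$. The initial configuration is $(s_0,1)$.

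Take the production $G_{s_0}\to\mathsf s\up\mathsf o$ and, for each rule,
\[G_{s'}\to\mathsf c\bigl(\mathsf c(A_{\beta,\alpha},G_s),A_{\alpha,\beta}\bigr).\]
We claim that each tree from $G_s$ has a type $(k,n)$ such that either $n<k$, or $n=k$ and $(s,n)$ is reachable. This holds for the first production, with type $(1,1)$, and for trees of value zero.

For another production, let the three subtrees have types $(\beta(j),\alpha(j))$, $(k,n)$ and $(\alpha(i),\beta(i))$, where $(k,n)$ satisfies the claim. The tree has type $(\beta(j),\beta(i))$. If its value is nonzero, Lemma~\ref{lem:types} gives
\[\alpha(j)\geq k\geq n\geq\alpha(i),\]
so $j\geq i$. If $j>i$, then $\beta(j)>\beta(i)$. If $j=i$, then $k=n=\alpha(i)$, so $(s,\alpha(i))$ is reachable, and so is $(s',\beta(i))$. This proves the claim.

Conversely, if $(s,n)$ is reachable, some tree from $G_s$ has sharp type $(n,n)$. This follows by induction on the run, taking $j=i$ and the sharp trees of Lemma~\ref{lem:affine}. Hence $\Phi$ vanishes on the language of $G_{s_f}$ if and only if $s_f$ is unreachable.
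\end{proof}

\section{Discussion}

Equivalence with weights in a computable field is decidable for each of the two classical models of tree transducers. It becomes undecidable for two standard extensions, both of which pass around a context with one hole.

\subsubsection{Open questions on weighted tree transducers}
Theorem~\ref{thm:main} compares two transducers of the same kind. It does not cover a copying top-down transducer against a copying bottom-up one. Mixing the modes creates new constraints: the two evaluations of $f(X,X)$ coincide only if $X$ is zero or a single tree. We also leave open the case of bottom-up transducers whose states carry several trees at once.

\subsubsection{Open questions on complexity}
Our procedure comes with no explicit upper bound. The reduction of Proposition~\ref{prop:lower} relies on independent copies, so it says nothing about bottom-up transducers. We do not know whether their equivalence problem is elementary.

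\subsubsection{Possible extensions}
The most natural next model is the weighted top-down transducer with words as outputs. Theorem~\ref{thm:defect} fails there: the equation $XY=YX$ has the solutions $(a,a^n)$, which have no description of bounded degree in one unknown. This model can output the sum of the branches of the tree produced by a deterministic macro tree transducer. A decision procedure for it would therefore also settle the equivalence problem for those transducers~\cite{Maneth,BPS}, on which our undecidability results have no bearing.

\end{document}
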